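\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[mathscr]{euscript}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newtheorem{prop}{Proposition}[section]
\newtheorem{defi}{Definition}[section]
\newtheorem{lemm}{Lemma}[section]
\newtheorem{theo}{Theorem}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\Ba}{\mathbb{B}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\gog}{\mathfrak{g}}
\newcommand{\god}{\mathfrak{d}}
\newcommand{\sk}{\mathsf{k}}
\newcommand{\sM}{\mathsf{M}}
\newcommand{\bg}{\mathbf{g}}
\newcommand{\bD}{\bar{D}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\GRic}{\mathrm{GRic}}
\newcommand{\proof}{\noindent\emph{Proof} --- }
\newcommand{\qed}{\hfill$\square$\medskip}

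\title{Principal bundles and gauge fields\\ from the field equations alone}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent\textbf{Abstract} --- \emph{We show that the principal bundle of a non-Abelian gauge theory, and its structure group as well, can be produced by a theory of gravitation which contains no Lie algebra, no fibration and no Lagrange multiplier. The fields are a Riemannian metric, a closed 3-form $H$ and a function, and the action is the usual low energy string action. We prove that every complete critical point whose Bismut curvature is small compared with $\sup|H|^2$ is exactly a Kaluza--Klein field of Pauli type. The manifold is associated with a principal bundle over an orbifold, the gauge algebra is $\gog\oplus\gog$ with $\gog$ compact and semisimple, and the fields come from a solution of an Einstein--Yang--Mills--Higgs system on the base. The smallness constant depends only on the dimension. Thus the truncation of Duff, Nilsson, Pope and Warner, which was known to be consistent, contains all the solutions in this regime.}

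\section{Introduction}

A gauge theory starts from a Lie group and a principal bundle. H\'elein \cite{helein} asked whether this starting point could be derived from a generally covariant variational principle. He constructed actions on a manifold without any fibration, whose critical points are principal bundles carrying solutions of the Einstein--Yang--Mills equations. In these models, and in the recent variant \cite{heleinnote}, three things are still supplied by hand. The Lie algebra is written in the action. The values of the coframe are split in advance into a space-time part and an internal part. And the integrability conditions which produce the bundle are enforced by Lagrange multipliers.

The question treated here is whether an ordinary theory of gravitation can do without all three. The classical Kaluza--Klein answer is only approximate: if some dimensions are small, the non-constant modes along them are heavy, and one discards them. We prove that, in Riemannian signature and for a standard action, the answer is exact. A pointwise inequality on the curvature forces the existence of the group, of the bundle and of the connection, and it forces all the heavy modes to vanish.

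\subsection{Principal bundle structure starting from a metric and a 3-form}

Let $\Y$ be a connected manifold of dimension $N$. The fields are a Riemannian metric $g$, a closed 3-form $H$ and a function $f$, all smooth. The action is
\begin{equation}\label{action}
\mathscr{A}[g,H,f]=\int_\Y\Big(R+|df|^2-\frac1{12}|H|^2-\Lambda\Big)e^{-f}\vol_g ,
\end{equation}
where $R$ is the scalar curvature and $\Lambda$ is a constant. Norms are full tensor norms. Variations have compact support, and $H$ varies by the differential of a compactly supported 2-form. With $H^2_{ij}:=H_{ikl}H_j{}^{kl}$, the Euler--Lagrange equations are
\begin{equation}\label{EL}
\left\{\begin{array}{rcl}
\Ric-\frac14H^2+\nabla df&=&0\\[2pt]
d^*(e^{-f}H)&=&0\\[2pt]
\Delta f-|df|^2+\frac16|H|^2&=&\Lambda .
\end{array}\right.
\end{equation}
Their solutions are called string backgrounds, or steady gradient generalized Ricci solitons \cite{gfs}. Let $\nabla^+=\nabla+\frac12H$ be the metric connection with torsion $H$ (the Bismut connection), and let $R^+$ be its curvature.\\

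\noindent\textbf{Theorem \ref{main}} --- \emph{For every $N$ there is $\varepsilon>0$ with the following property. Let $(g,H,f)$ be a critical point of $\mathscr A$ on a connected $N$-manifold $\Y$, with $\Lambda\geq0$, $g$ complete, $0<\sup|H|<\infty$ and}
\[
\sup|R^+|\leq\varepsilon\sup|H|^2 .
\]
\emph{Then there are a non-trivial compact simply connected Lie group $G$, a compact group $K$ of transformations of $G$ with Lie algebra $\gog\oplus\gog$, and a principal $K$-bundle $\cP$ over an orbifold $\X$, such that $\Y=\cP\times_KG$ and $(g,H,f)$ is a \textbf{Pauli field}. That is, it is given by the explicit formulas (\ref{ansatz}) in terms of a metric, a connection, a Higgs field, a 3-form and a function on $\X$. These fields solve the Euler--Lagrange equations of the Einstein--Yang--Mills--Higgs action (\ref{reduced}).}\\

No group occurs in the action or in the hypotheses. The gauge group and the dimension of $\X$ depend on the solution. The manifold may be non-compact, and nothing is assumed about its volume or its injectivity radius. Every $G$ occurs, and so do connections with irreducible holonomy (Section \ref{examples}).

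\subsection{The key point: the massive modes vanish}

At the scale $1/\sup|H|$ the solution resembles $\R^n\times G$. From this resemblance we build a principal bundle. Its points are the maps $G\to\Y$ which are close to a fiber and solve a certain elliptic system, and $K$ acts by reparametrization. The solution is then a Pauli field plus a small remainder.

The remainder has a positive mass, which comes from the first eigenvalue of $G$. In a general Kaluza--Klein theory it would also have a source, quadratic in the Yang--Mills curvature. For the action (\ref{action}) this source is absent: this is what consistency of the truncation means. Hence, in a suitable gauge, the remainder is a bounded solution of a homogeneous massive elliptic equation on a complete manifold, and it vanishes.

The conclusion is not explained by a symmetry. We shall see solutions covered by the theorem which have no Killing field tangent to the fibers.

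\subsection{Further comments}

\subsubsection{Earlier work}

Reductions which gauge the whole isometry group of the fiber were first proposed by Pauli. Duff, Nilsson, Pope and Warner \cite{dnpw} conjectured that (\ref{action}) admits such a reduction on every compact group. This was proved for $S^3$ by Cveti\v c, L\"u and Pope \cite{clp}, and in general by Baguet, Pope and Samtleben \cite{bps}. \v Severa and Valach \cite{sv} obtain such results from pull-backs of Courant algebroids, and we use their formalism. These works assume the ansatz and show that it produces solutions. Theorem \ref{main} goes in the opposite direction, and we know of no earlier result which does so.

The case $R^+=0$ is the theorem of Cartan and Schouten \cite{cs,af}. Min-Oo and Ruh \cite{mr} proved pinching theorems modelled on compact groups, in which there is no base. Cheeger, Fukaya and Gromov \cite{cfg} obtain approximate nilpotent symmetries from small dimensions with bounded curvature. The use of a spectral gap to turn an approximate symmetry into an exact one is familiar from Brendle's work on the Ricci flow \cite{brendle}. The equation which selects our approximate fibers adapts the quasi-parallel mean curvature of Lagac\'e and Lynch \cite{ll}. Our gauge is a variant of DeTurck's \cite{deturck,ssv}. The linearized equations at compact Bismut-flat metrics were studied by Lee \cite{lee}.

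\subsubsection{Limits and perspectives}

The theorems of \cite{helein} hold in any signature and need no smallness. Ours is Riemannian, and our $\varepsilon$ is not effective. In Lorentzian signature the linearized equations have bounded massive waves when $df=0$, so the same statement should not be expected. When $df$ is timelike these waves are damped, and an analogue is plausible. We do not prove it.

\subsection{Content of this paper}

Section \ref{pauli} defines Pauli fields. Section \ref{tools} characterizes them by means of generalized metrics and computes the linearized equations. The principal bundle is constructed in Section \ref{bundle}, and the proof is completed in Section \ref{massive}. Section \ref{examples} contains examples.

\section{Generalities on Pauli fields}\label{pauli}

\subsection{The fiber}

Let $G$ be a compact simply connected Lie group of dimension $r>0$, with a bi-invariant metric $\sk$. Let $H_G$ be the bi-invariant 3-form equal to $-\sk([\cdot,\cdot],\cdot)$ on left-invariant vector fields. Let $S\subset\Aut G$ be the subgroup which preserves $\sk$, and let $K=G\rtimes S$ be the group generated by $S$ and the left translations. It is compact and contains the right translations.

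We identify the Lie algebra of $K$ with the space $\god=\gog^L\oplus\gog^R$ of vector fields $s=\xi^L+\eta^R$, where $\xi^L$ is left-invariant and $\eta^R$ is right-invariant. These are all the Killing fields of $\sk$. Set
\[
\lambda(s):=\sk(\xi^L-\eta^R,\cdot),\qquad \langle s,s\rangle:=\lambda(s)(s)=|\xi|^2-|\eta|^2 .
\]
The map $\lambda$ is $K$-equivariant, and the Maurer--Cartan equations give
\begin{equation}\label{MC}
d\lambda(s)=\iota_sH_G .
\end{equation}
Let $\sM\subset\god$ be a positive definite subspace of dimension $r$, for instance $\gog^L$. Its non-zero elements vanish nowhere, so they trivialize $TG$. Hence there are a unique metric $g_\sM$ and a unique 2-form $\beta_\sM$ on $G$ such that
\[
(g_\sM+\beta_\sM)(s,\cdot)=\lambda(s),\qquad\forall s\in\sM .
\]

\subsection{The bundle and the fields}

By a \emph{principal $K$-bundle} we mean a manifold $\cP$ with a locally free right action of $K$ such that $S$ acts freely. Then $\X=\cP/K$ is an orbifold, possibly non-effective, and $\Y=\cP\times_KG=\cP/S$ is a manifold. A local transversal $O\subset\cP$ to the orbits gives a local diffeomorphism $O\times G\to\Y$, which we call a \emph{trivialization}. Changes of trivialization have the form $(x,y)\mapsto(x'(x),k(x)y)$, with $k(x)\in K$. A function or a form on $\Y$ is \emph{basic} if it is pulled back from $O$ in each trivialization.

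Let $\V\subset T\Y$ be the vertical bundle. Sections of the adjoint bundle $\god_\cP$ are vertical vector fields on $\Y$. A connection $A$ on $\cP$ gives horizontal lifts $\hat u$ of the vector fields $u$ on $\X$. Its covariant derivative and its curvature are
\[
\nabla_us=[\hat u,s],\qquad F(u,v)=[\hat u,\hat v]-\widehat{[u,v]} .
\]
We extend covariant tensors on the fibers to $\Y$ by letting them vanish on horizontal vectors. Set
\[
\Omega_A:=H_G+\lambda(F),
\]
where $\lambda(F)$ is the 3-form of horizontal degree 2 such that $\lambda(F)(\hat u,\hat v,\cdot)=\lambda(F(u,v))$.

\begin{defi}
A triple $(g,H,f)$ on $\Y=\cP\times_KG$, with $dH=0$, is a \textbf{Pauli field} if there are a connection $A$, a positive definite subbundle $\sM\subset\god_\cP$ of rank $r$ (the Higgs field), and a metric $\bg$, a 3-form $h$ and a function $\phi$ on $\X$, such that
\begin{equation}\label{ansatz}
g=\bg+g_\sM,\qquad H=h+\Omega_A+d\beta_\sM,\qquad e^{-f}\vol_g=e^{-\phi}\vol_{\bg+\sk}.
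\end{equation}
\end{defi}
By Lemma \ref{basic} below, the condition $dH=0$ reads $dh=\langle F\wedge F\rangle$.

\subsection{The reduced action}\label{consistency}

The consistency theorem (\cite[\S4]{bps}, see also \cite[\S\S4--5]{sv}) states that a Pauli field solves (\ref{EL}) if and only if its data solve the Euler--Lagrange equations of
\begin{equation}\label{reduced}
\int_\X\Big(R_\bg+|d\phi|^2-\frac1{12}|h|^2-\frac12|F|_\sM^2-|\nabla\sM|^2-U(\sM)-\Lambda\Big)e^{-\phi}\vol_\bg ,
\end{equation}
where $h$ is locally the sum of a Chern--Simons form of $A$ and of the differential of a 2-form. Here $\god$ carries the norm obtained by changing the sign of $\langle\cdot,\cdot\rangle$ on $\sM^\perp$, and $\nabla\sM$ takes values in $\mathrm{Hom}(\sM,\sM^\perp)$. In orthonormal bases $(s_a)$ of $\sM$ and $(\bar s_a)$ of $\sM^\perp$,
\[
U(\sM)=\frac12\sum\langle[s_a,s_b],\bar s_c\rangle^2-\frac16\sum\langle[s_a,s_b],s_c\rangle^2 .
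\]
We use this result only for the last sentence of Theorem \ref{main} and for the examples.

\section{Conventions and some useful results}\label{tools}

\subsection{Generalized metrics}

Let $E=T\Y\oplus T^*\Y$, let $\rho:E\to T\Y$ be the projection, and set $\langle X+\alpha,X+\alpha\rangle=\alpha(X)$. A 3-form $H_0$ defines the bracket
\[
[X+\alpha,Y+\beta]=[X,Y]+\mathcal L_X\beta-\iota_Yd\alpha+H_0(X,Y,\cdot).
\]
We recall some standard facts \cite{gfs,sv}. For a function $w$,
\begin{equation}\label{leibniz}
\begin{array}{l}
[a,wb]=w[a,b]+(\rho(a)w)b,\\[2pt]
[wa,b]=w[a,b]-(\rho(b)w)a+2\langle a,b\rangle dw .
\end{array}
\end{equation}
The expression $[a,[b,c]]-[[a,b],c]-[b,[a,c]]$ equals $dH_0(\rho a,\rho b,\rho c,\cdot)$ up to sign. For a 2-form $B$, the isometry $e^B:X+\alpha\mapsto X+\alpha+\iota_XB$ carries the bracket of $H_0+dB$ to the bracket of $H_0$.

Assume that $H_0$ is closed and that $H=H_0+dB$. We encode $(g,B,f)$ by the orthogonal splitting $E=V_+\oplus V_-$ and the density $\mu$ given by
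\[
V_\pm=\{X+(B\pm g)(X,\cdot)\},\qquad\mu=e^{-f}\vol_g .
\]
Set $\dv a=\mathcal L_{\rho(a)}\mu/\mu$, and denote the projections onto $V_\pm$ by subscripts. For sections $a$ of $V_+$ and $b$ of $V_-$ let
\begin{equation}\label{gric}
\GRic(a,b)=\dv[b,a]_+-\rho(b)\dv a-\mathrm{tr}_{V_+}\big[[\,\cdot\,,b]_-,a\big]_+ .
\end{equation}
By \cite[\S3]{sv} this is a tensor, which $\rho$ identifies with $\Ric^++\nabla^+df$, where $\Ric^+$ is the Ricci tensor of $\nabla^+$. Its vanishing is equivalent to the first two equations in (\ref{EL}).

\subsection{Basic sections}

Let $\Y=\cP\times_KG$, with a connection $A$. Set $e(s)=s+\lambda(s)$. We call \emph{$A$-basic}, or simply basic, the local sections of $E$ of the form
\[
\hat u+e(s)+\eta ,
\]
where $u$, $s$, $\eta$ are sections of $T\X$, $\god_\cP$, $T^*\X$. They span $E$, and their scalar products are basic. Their anchors preserve the space of basic functions and the Haar measure of the fibers. So, if $\mu$ is a basic multiple of $\vol_{\bg+\sk}$ (a \emph{basic density}), their divergences are basic.

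\begin{lemm}\label{basic}
\emph{(i)} A form whose values on the anchors of basic sections are all basic is basic.

\noindent\emph{(ii)} If $h$ is a basic 3-form, the bracket of $h+\Omega_A$ preserves basic sections.

\noindent\emph{(iii)} $d\Omega_A=-\langle F\wedge F\rangle$.
\end{lemm}
\proof (i) Work in a trivialization. If $s\in\god$ has a zero on $G$, the function $\omega(s,\rho a_2,\dots,\rho a_p)$ is constant on each fiber and vanishes somewhere on it. Hence $\iota_s\omega=0$. These $s$ are the fields $\xi^L-(\mathrm{Ad}_y\xi)^R$, and they span $\god$ because $\gog$ is semisimple. So $\omega$ is horizontal, with basic coefficients.

(ii) We have $[a,\eta]=\mathcal L_{\rho a}\eta$ and $[\eta,a]=-\iota_{\rho a}d\eta$. Evaluating the form parts on vertical and on horizontal vectors, and using (\ref{MC}) and the equivariance of $\lambda$, we find
\[
\begin{array}{rcl}
[\hat u,\hat v]&=&\widehat{[u,v]}+e(F(u,v))+h(u,v,\cdot)\\[2pt]
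[\hat u,e(s)]=-[e(s),\hat u]&=&e(\nabla_us)-2\langle s,F(u,\cdot)\rangle\\[2pt]
[e(s),e(t)]&=&e([s,t])+2\langle\nabla s,t\rangle .
\end{array}
\]

(iii) By (ii), the defect in the Jacobi identity of three basic sections is basic. So $d\Omega_A$ is basic by (i). Its value on four horizontal lifts is $\sum_{i<j}(-1)^{i+j}\Omega_A(F(u_i,u_j),\dots)$, which gives the formula.\qed

The next result reduces Theorem \ref{main} to a linear condition.

\begin{prop}\label{decode}
Let $H_0=h_0+\Omega_{A_0}$ be closed, with $h_0$ basic. Assume that $V_+$ is spanned by $A_0$-basic sections and that $\mu$ is basic. Then $\GRic(a,b)$ is basic for basic $a$ and $b$, and $(g,H_0+dB,f)$ is a Pauli field.
\end{prop}
\proof The projections onto $V_\pm$ preserve basic sections. So the first claim follows from (\ref{gric}) and Lemma \ref{basic}.

The bundle $V_+\cap\rho^{-1}\V$ has rank $r$ and is spanned by basic sections $e(s)+\eta$. The corresponding $s$ form a positive definite subbundle $\sM\subset\god_\cP$. Restricting the form parts to $\V$, we see that $g+B=g_\sM+\beta_\sM$ on $\V$.

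Let $\mathcal G$ be equal to $\pm1$ on $V_\pm$. For a basic 1-form $\eta$, the section $\mathcal G\eta=e^B\eta^\sharp$ is basic. Thus the $g$-dual vector $\eta^\sharp$ has the form $\hat u+s$, and $|\eta|_g^2=2\langle\eta,\mathcal G\eta\rangle$ is basic. It follows that the $g$-orthogonal complement of $\V$ is the horizontal bundle of a connection $A$, and that $g=\bg+g_\sM$ for a metric $\bg$ on $\X$.

Extend $\beta_\sM$ by means of $A$ and set $B'=B-\beta_\sM$. The map $e^{-B'}$ fixes each $\eta$ and sends $\mathcal G\eta$ to $\eta^\sharp$. Let $c$ be an $A_0$-basic section orthogonal to all the $\eta$ and $\mathcal G\eta$. Its anchor is a section $s$ of $\god_\cP$. The form part of $e^{-B'}c$ vanishes on the vectors $\eta^\sharp$. It equals $\lambda(s)$ on $\V$, since $B'|_\V=0$. Hence $e^{-B'}$ maps the $A_0$-basic sections onto the $A$-basic ones.

The latter are therefore preserved by the bracket of $H_0+dB'$, and also by that of $\Omega_A$. By Lemma \ref{basic}(i), $h:=H_0+dB'-\Omega_A$ is basic. This gives (\ref{ansatz}).\qed

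\subsection{The linearized equations at a model}\label{linear}

A \emph{model} is the Lie group $Z=\R^n\times G$, with $g_0=dx^2+\sk$, $H_0=H_G$ and $f_0=v\cdot x$, where $v\in\R^n$. Its left-invariant vector fields are $\nabla^+$-parallel. Let $(D_i)$ and $(\bD_j)$ be orthonormal frames of $Z$, left-invariant and right-invariant respectively. Then
\[
a_i=D_i+g_0(D_i,\cdot),\qquad b_j=\bD_j-g_0(\bD_j,\cdot)
\]
are frames of $V^0_+$ and $V^0_-$. We describe nearby fields by $u=(m,\sigma)$, where
\begin{equation}\label{coordinates}
\begin{array}{c}
V_+=\mathrm{span}(a_i'),\quad V_-=\mathrm{span}(b_j'),\quad \mu=e^{-\sigma}\mu_0,\\[2pt]
a'_i=a_i+m_{ij}b_j,\qquad b'_j=b_j+m_{ij}a_i ,
\end{array}
\end{equation}
and we set $\mathscr E(u)_{ij}=\GRic(a_i',b_j')$. Repeated indices are summed. Define
\begin{equation}\label{operators}
\begin{array}{c}
D_i'=D_i-(D_if_0),\qquad\bD_j'=\bD_j-(\bD_jf_0),\qquad L=D_i'D_i,\\[4pt]
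W^+_i(u)=\bD'_jm_{ij}-\frac12D_i\sigma,\qquad W^-_j(u)=D'_im_{ij}-\frac12\bD_j\sigma .
\end{array}
\end{equation}
For a section $\zeta=X+\alpha=\zeta^+_ia_i+\zeta^-_jb_j$ of $E$ let $\chi(\zeta)=D_i'\zeta_i^+-\bD'_j\zeta_j^-$.

\begin{lemm}\label{linearization}
At a model, the linearization of $\mathscr E$ at $u=0$ is
\begin{equation}\label{linE}
u\longmapsto Lm_{ij}-D_iW_j^-(u)-\bD_jW_i^+(u).
\end{equation}
The variation $\delta g=\mathcal L_Xg_0$, $\delta B=\iota_XH_0-d\alpha$, $\delta\mu=\mathcal L_X\mu_0$ satisfies
\begin{equation}\label{linW}
W_i^+(\delta u)=-L\zeta_i^++\tfrac12D_i\chi(\zeta),\qquad W_j^-(\delta u)=-L\zeta_j^--\tfrac12\bD_j\chi(\zeta).
\end{equation}
\end{lemm}
\proof By (\ref{MC}), $[a_i,\cdot]$ and $[b_j,\cdot]$ are the Lie derivatives along $D_i$ and $\bD_j$. Hence $[a_i,b_j]=[b_j,a_i]=0$, $[b_j,b_l]\in V_-^0$ and $[a_i,a_k]=c_{ikl}a_l$. Here $[D_i,D_k]=c_{ikl}D_l$, the constants $c_{ikl}$ are totally skew, and $c_{ikl}D_lf_0=0$. By (\ref{leibniz}), to first order in $u$,
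\[
\begin{array}{rcl}
\langle[b_j',a_i'],a_k'\rangle&=&D_km_{ij}-D_im_{kj}+c_{lik}m_{lj}\\[2pt]
\dv a_i'&=&-D_if_0+\bD_l'm_{il}-D_i\sigma .
\end{array}
\]
The trace term in (\ref{gric}) is of second order. So the linearization is
\[
D_k'(D_km_{ij}-D_im_{kj}+c_{lik}m_{lj})-\bD_j(\bD_l'm_{il}-D_i\sigma).
\]
Since $D_k'D_im_{kj}=D_iD_k'm_{kj}+c_{kil}D_lm_{kj}$, the terms containing $c$ cancel. As $D_i$ and $\bD_j$ commute, we get (\ref{linE}).

The given variation moves $V_+$ by $a\mapsto[\zeta,a]_-$. By (\ref{leibniz}),
\[
\delta m_{ij}=-\bD_j\zeta_i^+-D_i\zeta_j^-,\qquad\delta\sigma=-D_i'\zeta_i^+-\bD_j'\zeta_j^- .
\]
Together with $\bD_j'\bD_j=L$, this gives (\ref{linW}).\qed

\section{The dynamical principal bundle}\label{bundle}

\begin{theo}\label{main}
For every $N$ there is $\varepsilon>0$ with the following property. Let $(g,H,f)$ be a solution of (\ref{EL}) on a connected $N$-manifold $\Y$, with $dH=0$, $\Lambda\geq0$, $g$ complete, $0<\sup|H|<\infty$ and $\sup|R^+|\leq\varepsilon\sup|H|^2$. Then there are a non-trivial compact simply connected group $G$, a bi-invariant metric $\sk$, a principal $K$-bundle $\cP$ and a diffeomorphism $\Y\simeq\cP\times_KG$, for which $(g,H,f)$ is a Pauli field. Its data solve the Euler--Lagrange equations of (\ref{reduced}).
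\end{theo}

The proof occupies this section and the next one. The statement is invariant under the scaling $(g,H)\mapsto(c^2g,c^2H)$. If it fails, there is a sequence of solutions $(\Y_\nu,g_\nu,H_\nu,f_\nu)$, none of which is a Pauli field, such that
\[
\sup|H_\nu|=1,\qquad\sup|R^+_\nu|\to0,\qquad\Lambda_\nu\geq0 .
\]
We usually omit the index $\nu$, we pass to subsequences, and we take $\nu$ large. Constants $C$ do not depend on $\nu$. The symbol $o(1)$ denotes quantities which tend to $0$ with $1/\nu$, uniformly on $\Y_\nu$.

\subsection{A priori estimates}

Let $J(X,Y,Z,V)=\mathfrak S\,g(H(X,Y),H(Z,V))$, where $H(X,Y)$ is seen as a vector and $\mathfrak S$ is the cyclic sum over $X,Y,Z$. This 4-form measures the failure of the Jacobi identity for $H$.

\begin{lemm}\label{bounds}
We have $|\nabla^+H|+|J|+|\nabla^+df|=o(1)$. The curvature of $g$, the forms $H$ and $df$, and each of their covariant derivatives are bounded independently of $\nu$.
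\end{lemm}
\proof The equation $dH=0$ and the first Bianchi identity read \cite{fi}
\[
\begin{array}{rcl}
0&=&\mathfrak S(\nabla^+_XH)(Y,Z,V)-(\nabla^+_VH)(X,Y,Z)+2J(X,Y,Z,V)\\[2pt]
\mathfrak SR^+(X,Y,Z,V)&=&(\nabla^+_VH)(X,Y,Z)-J(X,Y,Z,V).
\end{array}
\]
Inserting the second relation into the first gives $-2J=o(1)$. Then $\nabla^+H=o(1)$. Also $\nabla^+df=-\Ric^+=o(1)$. Hence the Riemann curvature, $\nabla H$ and $\nabla df$ are bounded. The third equation in (\ref{EL}) and $\Lambda\geq0$ then bound $|df|$ and $\Lambda$.

Pull the fields back by the exponential map to a ball of fixed small radius in a tangent space, and use harmonic coordinates. The third equation in (\ref{EL}) is elliptic for $f$, the first one for $g$, and the second one, together with $dH=0$, for $H$. Applying Schauder estimates to them in this order, repeatedly, bounds all derivatives.\qed

\subsection{Local models}

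Take points $p_\nu\in\Y_\nu$ and orthonormal frames $U_\nu$ at $p_\nu$. Along a subsequence the components of $H$ and $df$ in $U_\nu$ converge to some $H_\infty$ and $v$. By Lemma \ref{bounds}, $-H_\infty$ defines a Lie bracket on $\R^N$ for which the scalar product is invariant. This Lie algebra is therefore $\R^n\oplus\gog$, with $\gog$ compact and semisimple, possibly zero. The skew part of $\nabla^+df$ is $-\frac12\iota_{\nabla f}H$, so $v\in\R^n$. We thus obtain a model $Z=\R^n\times G$. We write $\Ba(\ell)$ for the ball of radius $\ell$ in $\R^n$.

\begin{lemm}\label{charts}
There are $\ell_\nu\to\infty$ and smooth maps $\Psi_\nu:\Ba(\ell_\nu)\times G\to\Y_\nu$, with $\Psi_\nu(0,1)=p_\nu$, such that $\Psi_\nu^*(g,H,df)$ converges to $(dx^2+\sk,H_G,v)$ smoothly on compact sets.
\end{lemm}
The maps $\Psi_\nu$ need not be injective. The vanishing of $\pi_2(G)$ is what allows us to dispense with a bound on the injectivity radius.\medskip

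\proof Let $\theta$ and $\omega$ be the solder form and the connection form of $\nabla^+$ on the orthonormal frame bundle, and let $\vartheta$ be the left Maurer--Cartan form of $Z$. For a path $\gamma:[0,1]\to Z$ starting at the identity, let $U$ be the horizontal path starting at $U_\nu$ such that $\theta(\dot U)=\vartheta(\dot\gamma)=:\xi$. It exists by completeness. Let $\mathrm{end}(\gamma)\in\Y$ be the base point of $U(1)$.

If $\gamma$ depends on a parameter $s$, set $z=\vartheta(\partial_s\gamma)$, $a=\theta(\partial_sU)-z$ and $b=\omega(\partial_sU)$. The structure equations give
\[
\dot a=b\xi+H_U(\xi,a)+(H_U-H_\infty)(\xi,z),\qquad\dot b=R^+_U(\xi,a+z),
\]
with $a(0)=b(0)=0$. The index $U$ denotes components in the frame $U$. By Lemma \ref{bounds}, $H_U\to H_\infty$ and $df_U\to v$. Hence
\begin{equation}\label{develop}
a\to0\hbox{ and }b\to0,\hbox{ uniformly on any fixed compact family of paths.}
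\end{equation}

Fix $\ell$ and cover the closure of $\Ba(\ell)\times G$ by finitely many small convex balls $O_i$. Choose paths $\gamma_{i,q}$ ending at $q$ and depending smoothly on $q\in\overline{O_i}$. Set $\psi_i(q)=\mathrm{end}(\gamma_{i,q})$. By (\ref{develop}), $\psi_i^*(g,H,df)$ converges uniformly to the model. By Lemma \ref{bounds} and the dependence of ordinary differential equations on parameters, each derivative of $\psi_i$ is bounded.

Since $\pi_1(Z)=\pi_2(Z)=0$, the space of paths with given end points is simply connected. The intersections of the balls are contractible. So over double intersections we can join $\gamma_{i,q}$ to $\gamma_{j,q}$ by homotopies with fixed end points, and over triple intersections we can fill the resulting triangles by discs. By (\ref{develop}), the map $\mathrm{end}$ turns these into curves from $\psi_i(q)$ to $\psi_j(q)$ and into discs bounded by such curves, all with first derivatives $o(1)$.

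Lift the curves by the exponential map at $\psi_i(q)$. We get lifts of the points $\psi_j(q)$, at distance $o(1)$ from the origin of $T_{\psi_i(q)}\Y$. Because the discs also lift, a change of $i$ alters this configuration by a local isometry which covers the identity of $\Y$. Take its center of mass \cite{karcher}, with weights given by a fixed partition of unity. Its image $\Psi(q)\in\Y$ is independent of $i$.

Each derivative of $\Psi$ is bounded, and in these lifts $\Psi$ is $o(1)$-close to $\psi_i$. By interpolation it is $o(1)$-close in every $\mathscr C^l$ norm, and the pulled back fields converge smoothly. We can arrange that only one ball contributes at the identity, with the constant path. A diagonal argument lets $\ell$ tend to infinity.\qed

We now choose the subsequence and the points $p_\nu$ so that $r=\dim G$ is \emph{as large as possible}. Then $r>0$, since $\sup|H|=1$. Let $\kappa_1\geq\dots\geq\kappa_N$ be the eigenvalues of $H^2$, and $\kappa_{N+1}=0$. In a model $H^2$ is minus the Killing form, so its rank is the dimension of the compact factor. By maximality $\kappa_{r+1}=o(1)$ on all of $\Y$.

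Let $2c_0=\lim\kappa_r(p_\nu)>0$, and let $\U$ be the component of $\{\kappa_r>c_0\}$ which contains $p_\nu$. Consider the 3-forms on $\R^N$ such that $J=0$, $|H|\leq1$, $\kappa_r\geq c_0$ and $\kappa_{r+1}=0$. They form finitely many disjoint compact $O(N)$-invariant sets, one for each isomorphism class of $\gog$. On $\U$ the form $H$ is $o(1)$-close to their union, hence to a single one of them, since $\U$ is connected. So all the models obtained from points of $\U$ have the same group $G$, and their parameters $(\sk,v)$ lie in a compact set.

Applying Lemma \ref{charts} to arbitrary sequences of points, we find $\eta_\nu\to0$ with the following property. Each point of $\U$ is the center $\Psi(0,1)$ of a map $\Psi:\Ba(1/\eta_\nu)\times G\to\Y$ for which $\Psi^*(g,H,df)$ is $\eta_\nu$-close to one of these models, with its derivatives up to order $1/\eta_\nu$. We call these maps \emph{charts}. Let $K_0=G\rtimes\Aut G$.

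\begin{lemm}\label{transition}
Let $\Psi,\Psi'$ be charts, and suppose that $\Psi(q)=\Psi'(q')$ with $q,q'\in\Ba(2)\times G$. Then on $\Ba(4)\times G$ we have $\Psi=\Psi'\circ\tau$, where $\tau(q)=q'$ and $\tau$ is $o(1)$-close, with each of its derivatives, to a map $(x,y)\mapsto(Ix,ky)$. Here $I$ is a Euclidean motion and $k\in K_0$.
\end{lemm}
\proof Paths of bounded length, and homotopies through such paths, lift by $\Psi'$ from $q'$. Since $\Ba(\ell)\times G$ is simply connected, $\Psi$ lifts on it for each fixed $\ell$. The lifts preserve the pulled back $g$ and $H$. Any sequence of them therefore subconverges smoothly to an isometry between models which preserves $H$. This isometry preserves $\nabla^+$, hence the left-invariant fields. So it is an automorphism of $\R^n\times G$ followed by a left translation.\qed

\subsection{Construction of the bundle}

Let $\sk_0$ be the bi-invariant metric given by minus the Killing form. It is invariant under $K_0$. For an immersion $\psi:G\to\Y$, let $\mathsf t(\psi)$ be the normal component of the tension field $\mathrm{tr}_{\sk_0}\nabla d\psi$. Form the non-negative connection Laplacian of the normal bundle, using $\sk_0$ on $G$. Let $Q_\psi$ be its spectral projection on the eigenvalues larger than half the first positive eigenvalue of $(G,\sk_0)$. We consider the system
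\begin{equation}\label{system}
\dv_{\sk_0}(\psi^*g)=0,\qquad Q_\psi\mathsf t(\psi)=0 .
\end{equation}
It is invariant under $\psi\mapsto\psi\circ k$ for $k\in K_0$, and under composition with local isometries of the target.

\begin{lemm}\label{family}
There is $\delta>0$ such that the following holds in every chart. There is a smooth family $(\psi_x)_{x\in\Ba(4)}$ of smooth solutions of (\ref{system}) for $\Psi^*g$, such that $\Phi(x,y):=\psi_x(y)$ is $o(1)$-close to the identity with each of its derivatives. Every solution which is $\delta$-close in $\mathscr C^{3,1/2}$ to a map $y\mapsto(x,ky)$, with $|x|<3$ and $k\in K_0$, has the form $\psi_{x'}\circ k'$ with $k'\in K_0$.
\end{lemm}
\proof The first expression in (\ref{system}) always lies in the space $\god^\circ$ of 1-forms whose integrals against all the elements of $\god$ vanish. Near the maps $y\mapsto(x,ky)$, identify the normal bundle with $G\times\R^n$ through $dx$. The normal Laplacian, as an operator $\mathscr C^{2,1/2}\to\mathscr C^{0,1/2}$, is then close to the scalar one and depends smoothly on $\psi\in\mathscr C^{3,1/2}$. So the Riesz projection $1-Q_\psi$ has rank $n$, depends smoothly on $\psi$ and is close to the mean value. Subtracting the mean value identifies the range of $Q_\psi$ with the functions of mean zero. Thus (\ref{system}) is a smooth equation from $\mathscr C^{3,1/2}$ into a fixed closed subspace of $\mathscr C^{1,1/2}$. It converges to the equation of the model.

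In the model the maps $y\mapsto(x,ky)$ are solutions, since all bi-invariant metrics have the same Levi-Civita connection. For $k=1$, the linearization in the direction $(w,X)$, where $w:G\to\R^n$ and $X$ is a vector field, is
\[
\dv_{\sk_0}\mathcal L_X\sk=\dv_{\sk_0}\mathcal L_{X'}\sk_0\quad(X'=\sk_0^{-1}\sk X),\qquad\Delta_{\sk_0}w .
\]
The first operator is elliptic and self-adjoint in $X'$, with kernel $\god$ and range $\god^\circ$. The map $\sk_0^{-1}\sk$ is scalar on each simple factor, so it preserves $\god$. Hence the linearization is onto, and its kernel $\R^n\oplus\god$ is tangent to the family of model solutions.

The implicit function theorem gives $\psi_x$, normalized by $\int w=0$ and $X\perp\god$. By invariance, the maps $\psi_x\circ k$ are all the nearby solutions. The same argument in each $\mathscr C^{l,1/2}$ gives the convergence of all derivatives. For fixed $\nu$, smoothness follows by elliptic regularity, since the right hand side of $\mathsf t=(1-Q_\psi)\mathsf t$ has one more derivative than is known for the left hand side.\qed

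\begin{prop}\label{principal}
There are a bi-invariant metric $\sk$, a principal $K$-bundle $\cP$ with $\Y=\cP\times_KG$, a connection $A_0$ on $\cP$ and a metric $\bg_0$ on $\X=\cP/K$, with the following property. Each point of $\Y$ is the center of a trivialization $\Ba(1)\times G\to\Y$ in which, with each of their derivatives,
\[
g=dx^2+\sk+o(1),\quad H=H_G+o(1),\quad df=v+o(1),\quad\bg_0=dx^2+o(1),
\]
and $A_0$ is $o(1)$-close to the product connection. The parameters $(\sk,v)$ stay in a compact set.
\end{prop}
\proof \emph{Step 1: the space of approximate fibers} --- Let $\cP_0$ be the set of all maps $\psi=\Psi\circ\psi_x\circ k:G\to\Y$, where $\Psi$ is a chart, $k\in K_0$, $\psi_x(k1)\in\Ba(2)\times G$ and $\psi(1)\in\U$.

Let $\Psi'$ be any chart, and let $q'\in\Ba(2)\times G$ with $\Psi'(q')\in\U$. By Lemmas \ref{transition} and \ref{family}, an element $\psi\in\cP_0$ with $\psi(1)=\Psi'(q')$ has a unique lift by $\Psi'$ which sends $1$ to $q'$, and this lift is some $\psi'_{x}\circ k$. The map $\Phi'$ is an embedding whose image contains $\Ba(2)\times G$. So the equation $\Phi'(x,k1)=q'$ has solutions. It determines $x$, and it determines $k$ up to right multiplication by $\Aut G$. Hence $\psi\mapsto\psi(1)$ makes $\cP_0$ a smooth principal $\Aut G$-bundle over $\U$, with local coordinates $(x,k)$.

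\emph{Step 2: conservation of the flux} --- The map $\sk\mapsto[-\sk([\cdot,\cdot],\cdot)]$ is a linear isomorphism from the invariant symmetric forms on $\gog$ onto $H^3(G,\R)$. Let $\sk(\psi)$ correspond to the class of $\psi^*H$. Since $H$ is closed, $\sk(\psi)$ is locally constant on $\cP_0$. As $\U$ is connected, its values form one orbit of $\Aut G$.

In a chart we see that $\sk(\psi)$ is $o(1)$-close to the metric of the model, up to an automorphism. Hence $\kappa_r=2c_0+o(1)$ throughout $\U$. So $\U$ is closed, and $\U=\Y$.

\emph{Step 3: the bundle} --- Now $K_0$ acts on $\cP_0$ by $\psi\mapsto\psi\circ k$, as one sees in a chart centered at $\psi(1)$. The action is smooth, and it is locally free because each $\psi$ is an immersion. Fix one value $\sk$ of $\sk(\psi)$, and let $\cP\subset\cP_0$ be the set where it is taken. Then $K$ acts on $\cP$, and $\cP\to\Y$ is a principal $S$-bundle. So $[\psi,y]\mapsto\psi(y)$ identifies $\cP\times_KG$ with $\Y$. The maps $\Psi\circ\Phi$, composed with a small translation of $\R^n$ and a suitable element of $K_0$, are the required trivializations.

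Finally, give $\cP$ the $K$-invariant metric for which the squared length of $\dot\psi$ is the mean of $|\dot\psi|_g^2$ over $G$. The orthogonal complements of the orbits define $A_0$, and the quotient metric is $\bg_0$. In the model this construction gives the product connection and $dx^2$. The estimates follow from Lemma \ref{family}.\qed

\subsection{An approximate Pauli field}

Let $\Pi$ denote the mean value over $G$ in a trivialization. Set $g_0=\bg_0+\sk$, using $A_0$, and $f_0=\Pi f$. Then $g-g_0$, $f-f_0$ and $H-\Omega_{A_0}$ are $o(1)$ with each of their derivatives.

\begin{lemm}\label{primitive}
We have $H=H_0+dB$ with $H_0=h_0+\Omega_{A_0}$, where $h_0$ is basic, and $h_0$ and $B$ are $o(1)$ with each of their derivatives.
\end{lemm}
\proof Let $\beta=H-\Omega_{A_0}$. By Lemma \ref{basic}, $d\beta$ is basic. Decompose forms into types $(p,q)$, where $p$ is the horizontal degree. The operator $d$ is the sum of the differential $d_\V$ along the fibers and of terms which increase $p$. So the non-zero component $\beta^{p,3-p}$ with the smallest $p$ is $d_\V$-closed.

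If $p\leq2$ this component is exact on each fiber of a trivialization. For $p=0$ this is the definition of $\sk$, and for $p=1,2$ it holds because $H^2(G,\R)=H^1(G,\R)=0$. Let $B_p$ be its coexact primitive on each fiber. This is a global smooth form, since $K$ acts by isometries, and it is $o(1)$ with each of its derivatives. Replacing $\beta$ by $\beta-dB_p$ increases $p$. After at most three steps $\beta$ has type $(3,0)$ and $d_\V\beta=0$, so it is basic.\qed

\section{Cancellation of the massive modes}\label{massive}

\subsection{Working in the trivializations}

We give $E$ the bracket of the closed form $H_0$, and basic now means $A_0$-basic. The bundles $V^0_\pm=\{X\pm g_0(X,\cdot)\}$ are spanned by basic sections. They are the pull-backs of $T\X\oplus\gog^L_\cP$ and $T\X\oplus\gog^R_\cP$. Let $\nabla^0$ be the pull-back of the connection defined on these by the Levi-Civita connection of $\bg_0$ and by $A_0$. Let $\mu_0=e^{-f_0}\vol_{g_0}$.

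In each trivialization of Proposition \ref{principal} we choose basic orthonormal frames $(a_i)$ of $V_+^0$ and $(b_j)$ of $V^0_-$ which are $o(1)$-close to those of the model, with each of their derivatives. For a section $w$ of a tensor product of copies of $V^0_\pm$ we use the following notations.
\begin{itemize}
\item $\|w\|_l$ is the supremum, over the trivializations, of the $\mathscr C^{l,1/2}$ norms of the components of $w$. The sections of finite norm form the Banach space $\mathscr C^{l,1/2}$.
\item $\Pi w$ is obtained by taking the mean values of the components over $G$. This does not depend on the basic frames. The \emph{massive part} of $w$ is $w^\perp=w-\Pi w$.
\item $D_iw=\nabla^0_{\rho(a_i)}w$ and $\bD_jw=\nabla^0_{\rho(b_j)}w$, regarded as tensors with one more index.
\end{itemize}
Formulas (\ref{operators}) and the formula for $\chi$ now define global operators. They commute with $\Pi$, because the anchors of basic sections preserve the Haar measure of the fibers and the coefficients of $\nabla^0$ are basic. The operator $L$ is the connection Laplacian with the bounded drift $-\nabla f_0$. Likewise (\ref{coordinates}) describes our solution by a global field $u=(m,\sigma)$, which is $o(1)$ with each of its derivatives, and $\mathscr E(u)=0$. The coefficients of all these operators, and those of $\mathscr E$, are $o(1)$-close to those of the model.

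\subsection{The mass gap}

\begin{lemm}\label{gap}
For $l=0,1$, the operator $L-\Pi:\mathscr C^{l+2,1/2}\to\mathscr C^{l,1/2}$ is invertible, and its inverse is bounded independently of $\nu$.
\end{lemm}
\proof Let $L_t=L-(1-t)\Pi-t$, for $0\leq t\leq1$. Let $w\in\mathscr C^{l+2,1/2}$ and $q=\Pi|w|^2$. The Poincar\'e inequality on $G$ gives $\Pi|\nabla^0w|^2\geq c\,(q-|\Pi w|^2)$, for a fixed $c\in(0,1]$. Therefore
\[
\begin{array}{rcl}
\frac12Lq&=&\Pi|\nabla^0w|^2+(1-t)|\Pi w|^2+tq+\Pi(w\cdot L_tw)\\[2pt]
&\geq&cq-q^{1/2}\sup|L_tw| .
\end{array}
\]
The metric $g_0$ is complete with bounded curvature, and $q$ is bounded. By Omori's maximum principle \cite{omori} there is a sequence of points along which $q\to\sup q$, $|dq|\to0$ and $\limsup\Delta q\leq0$. Hence $\sup q^{1/2}\leq c^{-1}\sup|L_tw|$.

This bounds $\Pi w$ pointwise, and $w$ in $L^2$ on each trivialization. Interior $W^{2,p}$ and Schauder estimates then give
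\[
\|w\|_{l+2}\leq C\|L_tw\|_l ,
\]
uniformly in $t$. The operator $L_1=L-1$ is onto. Indeed one solves Dirichlet problems on an exhaustion of $\Y$ (or directly, if $\Y$ is compact), and the maximum principle bounds the solutions by the supremum of the right hand side. The method of continuity concludes.\qed

\subsection{Choice of a gauge}

Let $\zeta=X+\alpha$ be a section of $E$ with $\|\zeta\|_3$ small, and let $T_t=\exp^{g_0}(tX)$. The metric $T_1^*g_0$ is comparable to $g_0$, hence complete, so $T_1$ is a covering map. Being homotopic to the identity, it is a diffeomorphism. Let $u_\zeta$ be the field which encodes
\[
T_1^*g,\qquad B_\zeta=T_1^*B+\int_0^1T_t^*(\iota_{\dot T_t}H_0)\,dt-d\alpha,\qquad T_1^*\mu .
\]
The homotopy formula gives $H_0+dB_\zeta=T_1^*H$. Therefore $\mathscr E(u_\zeta)=0$.

\begin{lemm}\label{gauge}
There is a smooth $\zeta$ such that $\|\zeta\|_3+\|u_\zeta\|_2=o(1)$ and
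\begin{equation}\label{gaugeeq}
\left\{\begin{array}{rcl}
W_i^+(u_\zeta)-\frac12D_i\chi(\zeta)+\Pi\zeta_i^+&=&0\\[3pt]
W_j^-(u_\zeta)+\frac12\bD_j\chi(\zeta)+\Pi\zeta_j^-&=&0 .
\end{array}\right.
\end{equation}
\end{lemm}
\proof In a trivialization, $u_\zeta$ is a smooth function of the point and of the 1-jet of $\zeta$. Each derivative of this function is bounded independently of $\nu$, since the same holds for $g$, $B$, $g_0$, $H_0$, $df$ and $df_0$. So the left hand side of (\ref{gaugeeq}) defines a map $\mathscr N$ from a fixed ball of $\mathscr C^{3,1/2}$ to $\mathscr C^{1,1/2}$, whose second derivative is uniformly bounded.

We have $\|\mathscr N(0)\|_1=o(1)$. By (\ref{linW}), the derivative of $\mathscr N$ at $0$ is $-(L-\Pi)+o(1)$ in operator norm. By Lemma \ref{gap}, the map $\zeta\mapsto\zeta+(L-\Pi)^{-1}\mathscr N(\zeta)$ is a contraction of a small ball. Its fixed point satisfies $\|\zeta\|_3=o(1)$, whence $\|u_\zeta\|_2=o(1)$.

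Finally $\mathscr N(\zeta)-\Pi\zeta$ is a quasilinear elliptic differential operator with smooth coefficients, and $\Pi\zeta$ is as regular as $\zeta$. So $\zeta$ is smooth.\qed

\subsection{Conclusion}

We now write $u=(m,\sigma)$ for $u_\zeta$, and $\chi$ for $\chi(\zeta)$. The massive part of (\ref{gaugeeq}) is
\begin{equation}\label{gaugeperp}
W_i^+(u^\perp)=\tfrac12D_i\chi^\perp,\qquad W_j^-(u^\perp)=-\tfrac12\bD_j\chi^\perp .
\end{equation}
Equivalently,
\[
D_i(\sigma+\chi)^\perp=2\bD_j'm_{ij}^\perp,\qquad\bD_j(\sigma-\chi)^\perp=2D_i'm_{ij}^\perp .
\]
The $\rho(a_i)$ form a frame of $T\Y$, and so do the $\rho(b_j)$. A function with mean zero on the fibers is controlled by its differential. Hence
\begin{equation}\label{scalars}
\|\sigma^\perp\|_2+\|\chi^\perp\|_2\leq C\|m^\perp\|_2 .
\end{equation}

The field $\Pi u$ is basic. It need not be a solution, but $\mathscr E(\Pi u)$ is basic by Proposition \ref{decode}. Since $\mathscr E(u)=0$, we obtain
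\[
0=\big(\mathscr E(u)-\mathscr E(\Pi u)\big)^\perp=\Big(\int_0^1d\mathscr E_{\Pi u+tu^\perp}(u^\perp)\,dt\Big)^\perp .
\]
This is a linear equation for $u^\perp$, \emph{without any source}. As $\|u\|_2=o(1)$, its coefficients are $o(1)$-close in $\mathscr C^{0,1/2}$ to those of (\ref{linE}). Thus
\[
\big\|Lm_{ij}^\perp-D_iW_j^-(u^\perp)-\bD_jW_i^+(u^\perp)\big\|_0\leq o(1)\,\|u^\perp\|_2 .
\]
By (\ref{gaugeperp}), the two terms containing $W^\pm$ add up to $\frac12(D_i\bD_j-\bD_jD_i)\chi^\perp$. This operator vanishes in the model, so its coefficients are $o(1)$. Using (\ref{scalars}), Lemma \ref{gap} and $\Pi m^\perp=0$, we get
\[
\|m^\perp\|_2\leq C\|Lm^\perp\|_0\leq o(1)\,\|m^\perp\|_2 .
\]
The norm is finite. So $m^\perp=0$ for large $\nu$, and then $\sigma^\perp=0$ by (\ref{scalars}).

Hence $V_+$ is spanned by basic sections and $\mu$ is basic. By Proposition \ref{decode}, $T_1^*(g,H,f)$ is a Pauli field. This contradicts the choice of the sequence. The assertion about the reduced action follows from \S\ref{consistency}, and Theorem \ref{main} is proved.\qed

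\section{Examples}\label{examples}

\subsection{Products and quotients}

Let $\X$ be a complete Ricci-flat manifold with bounded curvature. Then $\X\times G$, with $H=H_G$ and $f=0$, solves (\ref{EL}) for $\Lambda=\frac16|H_G|^2$. It satisfies our hypothesis once the metric of $\X$ has been multiplied by a large constant. So every $G$ occurs.

One may divide by a finite subgroup of $G$, acting on $G$ by left translations and on $\X$ by isometries with fixed points. The base then has orbifold points, which explains their presence in the statement.

\subsection{Gauge fields with irreducible holonomy}

Take an instanton with group $G$ on the Euclidean space $\R^4$, and regard it as a connection with values in $\gog^L$. Let $w$ be the solution of $\Delta w=-\frac12|F|^2$ which tends to $1$ at infinity. Set
\[
\bg=w\,dx^2,\qquad e^\phi=w,\qquad h=\pm*dw,\qquad\sM=\gog^L ,
\]
where $\Delta$, $|F|$ and $*$ are Euclidean and the sign is fixed by $dh=\langle F\wedge F\rangle$. This is Strominger's soliton \cite{strominger}. It is a critical point of (\ref{reduced}) for $\Lambda=\frac16|H_G|^2$, and $\bg$ is complete. If the instanton is dilated by a factor $\ell$, then $F$ and $w-1$ are $O(\ell^{-2})$, with each of their covariant derivatives. So the corresponding solution on $\R^4\times G$ satisfies our hypothesis for large $\ell$.

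The same construction works with $\gog^R$. Now take $G=SU(2)$, and form the product of a soliton with values in $\gog^L$ and of a soliton with values in $\gog^R$, over $\X=\R^4\times\R^4$. The only term which could couple them is the source $F^L_{\mu\nu}\otimes F^{R\,\mu\nu}$ of the Higgs field. It vanishes, because the two curvatures live on different factors. We obtain complete solutions on $\R^8\times S^3$, with $R^+$ as small as we wish, whose holonomy algebra is all of $\god=so(4)$.

A Killing field tangent to the fibers would be a parallel section of $\god_\cP$, so it is zero. No isometric action along the fibers underlies these solutions. Nevertheless, by Theorem \ref{main}, every solution which is uniformly $\mathscr C^2$-close to one of them, with $\ell$ large, again comes exactly from a gauge field on a principal bundle.

\end{document}
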